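\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Class}{\boldsymbol{A}_{\kappa}^{\cF}}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title[The John--Nirenberg constant of dyadic BMO]{The John--Nirenberg constant of the dyadic $\BMO$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every dimension, the best exponent in the John--Nirenberg inequality for the dyadic~$\BMO$ space with its classical~$L^1$ seminorm. The same theorem covers regular filtrations and the dyadic Gurov--Reshetnyak classes.

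The proof compares the longest jump of a martingale with a chord of a convex curve.
\end{abstract}
\maketitle

\section{Introduction}
Functions of bounded mean oscillation are exponentially summable (see~\cite{JN}). Namely, if~$\vf$ is defined on a cube~$Q$, then
\begin{equation}\label{JNineq}
\big|\{x\in Q\colon |\vf(x)-\av{\vf}{Q}|\geq\lambda\}\big|\leq C|Q|\exp\Big(-\frac{c\lambda}{\|\vf\|_{\BMO}}\Big),\quad \lambda>0.
\end{equation}
Here~$\av{\vf}{I}$ is the average of~$\vf$ over~$I$, and~$\|\vf\|_{\BMO}$ is the supremum of~$\av{|\vf-\av{\vf}{I}|}{I}$ over the subcubes~$I$ of~$Q$. The supremum of those~$c$ for which~\eqref{JNineq} holds with some~$C$ is called the John--Nirenberg constant of the space. On an interval it equals~$2/e$ (see~\cite{Korenovskii} for this and~\cite{Lerner} for the best~$C$). Sharp constants on an interval are also known when the oscillation is measured in other~$L^p$ norms (see~\cite{SV11,VV} for~$p=2$ and~\cite{Slavin} for~$1\leq p\leq 2$).

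The original proof of~\eqref{JNineq} looks at dyadic cubes only. So it is natural to ask for the best constant that dyadic cubes can give. For the quadratic seminorm, the answer is~$\frac{2^{n/2}}{2^n-1}\,n\log 2$ (see~\cite{SV11} for~$n=1$ and~\cite{SV} for all dimensions). The extremal function there is the ``staircase'', which counts how many cubes~$[0,2^{-k}]^n$ contain a given point.

For the original seminorm, as far as we know, only estimates have been available, even when~$n=1$. Passing to the monotonic rearrangement gives the lower bound~$2^{1-n}/e$ (see~\cite{Nikolidakis} and also~\cite{BDG}). The usual stopping time iteration with a well chosen height gives the correct order~$n2^{-n}$, but it suffers a loss at each step. The staircase gives the upper bound~$n2^{1-n}\log 2$. We find the exact value, which turns out to be strictly smaller than the last bound for all~$n\geq2$.

We first state what our general theorem says about dyadic cubes. Let~$\mathcal{D}$ be the family of dyadic subcubes of~$Q=[0,1]^n$, and let
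\begin{equation*}
\|\vf\|_{\BMO^d}=\sup_{I\in\mathcal{D}}\av{|\vf-\av{\vf}{I}|}{I}.
\end{equation*}

\begin{Cor}\label{corBMO}
The John--Nirenberg constant of~$\BMO^d([0,1]^n)$ equals
\begin{equation*}
c_n=\frac{2(2^n-1)}{4^n}\,\log\frac{4^n}{2^n-1}.
\end{equation*}
More precisely\textup, inequality~\eqref{JNineq} holds for the dyadic seminorm with~$c=c_n$ and~$C=2\sqrt2$\textup, and there is a function~$\vf$ with~$\|\vf\|_{\BMO^d}\leq1$ such that~$e^{c_n\vf}$ is not summable.
\end{Cor}

Thus,~$c_1=\log 2=0.693\ldots$,~$c_2=0.627\ldots$, and~$c_3=0.484\ldots$

A close relative of~$\BMO$ is the Gurov--Reshetnyak class. A non-negative summable function~$w$ belongs to~$GR^d_\eps([0,1]^n)$ if
\begin{equation*}
\av{|w-\av{w}{I}|}{I}\leq\eps\av{w}{I}\quad\hbox{for all } I\in\mathcal{D}.
\end{equation*}
Conditions of this type imply summability with some power~$p>1$ (see~\cite{GR} for small~$\eps$ and~\cite{KLS} for all~$\eps<2$). On an interval, the limiting power is the root of the equation~$p^p(p-1)^{1-p}=2/\eps$ (see~\cite{KorenovskiiBook}). Estimates for the dyadic class were given in~\cite{Nikolidakis}.

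\begin{Cor}\label{corGR}
Let~$n\geq2$ and~$0<\eps\leq2-2^{2-n}$. Put
\begin{equation*}
h=\frac{4^n}{2^n-1-2^{n-1}\eps},\qquad p=\frac{\log h}{\log(1+\eps h/2)}.
\end{equation*}
Then every non-zero~$w\in GR_\eps^d([0,1]^n)$ satisfies
\begin{equation*}
\big|\{x\in Q\colon w(x)\geq\lambda\av{w}{Q}\}\big|\leq\Big(\frac{1+\eps/2}{\lambda}\Big)^p,\quad\lambda>0.
\end{equation*}
If~$\eps\leq\frac{2^{1-n}}{2^n-1}$ or~$2^{n-1}\eps$ is an integer\textup, then this class is not contained in~$L^p$\textup, so the power is sharp.
\end{Cor}
We do not decide whether this power is sharp for all the remaining~$\eps$, and we do not claim that the factor~$2\sqrt2$ in Corollary~\ref{corBMO} is the best one.

Our setting follows the paper~\cite{SVZ} of Stolyarov, Vasyunin, and Zatitskiy on monotonic rearrangements. They regard the averages of a function as a martingale that avoids a convex set. The gap between a dyadic class and a continuous one is then measured by the distance this martingale can cover in one splitting (the~$\alpha$-extension), and the extremal function is built on the longest jump. Their theorem does not apply here directly, because the~$L^1$ oscillation is not a function of two averages. We use a similar bound on one jump, stated for the levels of the martingale.

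We combine it with the observation behind~\cite{Korenovskii}: in suitable units, raising the average by~$h$ costs a factor of~$h$ in measure. On an interval one is free to take the best value~$h=e$. A dyadic martingale may jump over the chosen level, and the new point of the proof is an exact accounting for such jumps (Lemma~\ref{Overshoot}).

Section~\ref{Main} contains the theorem for general filtrations and its proof. In Section~\ref{Examples} we derive Corollaries~\ref{corBMO} and~\ref{corGR} and give some consequences for non-dyadic spaces.

\section{Preliminaries and main theorem}\label{Main}
Let~$(X,\mathfrak{A},\mu)$ be a probability space. Let~$\cF=\{\cF_k\}_{k\geq0}$ be an increasing sequence of finite algebras that begins with the trivial one and generates~$\mathfrak{A}$ up to null sets. All atoms are assumed to have positive measure. The children of an atom~$\omega$ of~$\cF_k$ are the atoms of~$\cF_{k+1}$ contained in~$\omega$. As in~\cite{SV,SVZ}, we call~$\cF$ an~$\alpha$-filtration if~$\mu(\omega')\geq\alpha\mu(\omega)$ whenever~$\omega'$ is a child of~$\omega$.

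Fix two parameters
\begin{equation*}
0<\alpha\leq\tfrac12,\qquad 0\leq\kappa\leq1-2\alpha.
\end{equation*}
The reader who is interested in~$\BMO$ alone may put~$\kappa=0$ everywhere. By a level we mean a point of the set~$L=\{t\in\R\colon 1+\kappa t\geq0\}$.

\begin{Def}\label{ClassDef}
A summable function~$\vf\colon X\to L$ belongs to the class~$\Class$ if
\begin{equation}\label{Condition}
\av{(\vf-\av{\vf}{\omega})_+}{\omega}\leq1+\kappa\av{\vf}{\omega}
\end{equation}
for every atom~$\omega$.
\end{Def}
The left-hand side of~\eqref{Condition} is equal to~$\av{(\av{\vf}{\omega}-\vf)_+}{\omega}$ and to one half of the mean oscillation. So, for~$\kappa=0$ our class is the ball of radius two in the~$\BMO$ space of the filtration.

For two levels~$x$ and~$y$, put
\begin{equation*}
x\oplus y=x+y+\kappa xy.
\end{equation*}
This operation is commutative, associative, and non-decreasing in each variable, and~$1+\kappa(x\oplus y)=(1+\kappa x)(1+\kappa y)$. If~$1+\kappa b>0$, we can write
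\begin{equation*}
\vf=b\oplus\tilde\vf,\qquad\tilde\vf=\frac{\vf-b}{1+\kappa b}.
\end{equation*}
We say that~$\tilde\vf$ is the shift of~$\vf$ by~$b$. Shifts commute with averaging and preserve the class~$\Class$. Note also that if~$1+\kappa\av{\vf}{\omega}=0$, then~$\vf$ is constant on~$\omega$.

We will use the numbers
\begin{equation*}
\theta=1-\alpha-\kappa,\qquad a=\frac1\alpha,\qquad u=\frac1\theta,\qquad h=au,\qquad s=\sqrt h.
\end{equation*}
Since~$\alpha\leq\theta<1$, we have~$1<u\leq s\leq a<h$. Moreover,
\begin{equation}\label{Sums}
u\oplus a=h(\alpha+\theta+\kappa)=h,\qquad s\oplus s=h\big(2\sqrt{\alpha\theta}+\kappa\big)\leq h.
\end{equation}

The next definition adapts the~$\alpha$-extension of~\cite{SVZ} to our setting.
\begin{Def}\label{Extension}
A level~$\tilde t$ is an~$\alpha$-extension of a level~$t$ if the following holds for every~$\alpha$-filtration~$\cF$ and every~$\vf\in\Class$\textup: whenever~$\av{\vf}{\omega}\leq t$\textup, all the children~$\omega'$ of~$\omega$ satisfy~$\av{\vf}{\omega'}\leq\tilde t$.
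\end{Def}

\begin{Le}\label{Jump}
The level~$t\oplus a$ is an~$\alpha$-extension of~$t$.
\end{Le}
\begin{proof}
Let~$m=\av{\vf}{\omega}\leq t$. If~$\vf$ is constant on~$\omega$, there is nothing to prove. Otherwise, let~$\tilde\vf$ be the shift of~$\vf$ by~$m$. Its average over~$\omega$ is zero, so
\begin{equation*}
\alpha\av{\tilde\vf}{\omega'}\leq\frac{\mu(\omega')}{\mu(\omega)}\av{\tilde\vf_+}{\omega'}\leq\av{\tilde\vf_+}{\omega}\leq1.
\end{equation*}
Hence~$\av{\vf}{\omega'}\leq m\oplus a\leq t\oplus a$.
\end{proof}

Now we introduce the function that will give the sharp rate of decay:
\begin{equation*}
\Phi(t)=\begin{cases}
h^{t/h},&\kappa=0,\\[2pt]
(1+\kappa t)^p,\quad p=\dfrac{\log h}{\log(1+\kappa h)},&\kappa>0.
\end{cases}
\end{equation*}
Here~$p>1$, because~$1+\kappa h=h(\alpha\theta+\kappa)<h$. Thus,~$\Phi$ is increasing and convex on~$L$, and
\begin{equation*}
\Phi(x\oplus y)=\Phi(x)\Phi(y),\qquad\Phi(0)=1,\qquad\Phi(h)=h.
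\end{equation*}
We need three inequalities:
\begin{align}
\Phi(t)&\leq t, &&t\in[s,h];\label{Chord}\\
\Phi(a)\Phi(t)&\leq at, &&t\in[u,h];\label{Second}\\
(\alpha+\kappa)\Phi(t)&\leq1+\kappa t, &&t\in[0,a].\label{Third}
\end{align}
By convexity, it suffices to check them at the endpoints. For~\eqref{Chord}, note that~$\Phi(s)^2=\Phi(s\oplus s)\leq h$ by~\eqref{Sums}. In particular,~$\Phi(a)\leq a$, which gives~\eqref{Second} at~$t=h$ and~\eqref{Third} at~$t=a$. At~$t=u$, both sides of~\eqref{Second} equal~$h$. At~$t=0$, inequality~\eqref{Third} reads~$\alpha+\kappa\leq1$.

Inequality~\eqref{Chord} says that the line~$x_2=x_1$ runs inside the convex set~$\{x_2\geq\Phi(x_1)\}$ above the segment~$[s,h]$. This segment is a good place to stop the martingale. Since~$h$ is an~$\alpha$-extension of~$u$, the martingale can jump over it only from a level between~$u$ and~$s$. The following lemma shows that it gains nothing by doing so.

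\begin{Le}\label{Overshoot}
Let~$m$ and~$y$ be levels such that~$m\leq s$\textup,~$y\leq a$\textup, and~$m\oplus y>h$. Then~$\Phi(y)\leq y$ and
\begin{equation}\label{OvershootIneq}
\Phi(m)\big(1-\alpha y+\alpha\Phi(y)\big)\leq m.
\end{equation}
\end{Le}
\begin{proof}
By~\eqref{Sums}, we have~$m\oplus a>u\oplus a$ and~$s\oplus y>s\oplus s$. Therefore,~$m>u$ and~$y>s$, and the first claim follows from~\eqref{Chord}.

Let~$y_0=\frac{h-m}{1+\kappa m}$, so that~$m\oplus y_0=h$ and~$y\in[y_0,a]$. The left-hand side of~\eqref{OvershootIneq} is convex in~$y$, so we only need to consider the two endpoints. For~$y=a$ it equals~$\alpha\Phi(m)\Phi(a)$, which does not exceed~$m$ by~\eqref{Second}. For~$y=y_0$, the identities~$\alpha h=u$ and~$u-1=(\alpha+\kappa)u$ give
\begin{equation*}
1-\alpha y_0=\frac{(\alpha+\kappa)(m-u)}{1+\kappa m},\qquad\alpha\Phi(m)\Phi(y_0)=u.
\end{equation*}
By~\eqref{Third}, the left-hand side of~\eqref{OvershootIneq} is then at most~$(m-u)+u=m$.
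\end{proof}

\begin{Prop}\label{Weak}
Let~$\cF$ be an~$\alpha$-filtration and let~$\vf\in\Class$. Then
\begin{equation*}
\Phi(\lambda)\,\mu\{\vf\geq\lambda\}\leq\Phi(1)\,\Phi(\av{\vf}{X})
\end{equation*}
for every level~$\lambda$.
\end{Prop}
\begin{proof}
By Jensen's inequality, the conditional expectations of~$\vf$ with respect to the algebras~$\cF_N$ belong to~$\Class$. They converge to~$\vf$ almost everywhere, and~$\Phi$ is continuous. So we may assume that~$\vf$ is~$\cF_N$-measurable.

Put~$C=\Phi(1)\geq1$. For an atom~$\omega$, write
\begin{equation*}
m=\av{\vf}{\omega},\qquad P_\omega=\frac{\mu(\omega\cap\{\vf\geq\lambda\})}{\mu(\omega)}.
\end{equation*}
We will prove two estimates:
\begin{align}
\Phi(\lambda)P_\omega&\leq C\Phi(m)&&\hbox{for all }\lambda;\label{A}\\
\Phi(\lambda)P_\omega&\leq C\av{\vf_+}{\omega}&&\hbox{if } m\leq h\hbox{ and }\lambda\geq s.\label{B}
\end{align}
The proposition is~\eqref{A} with~$\omega=X$. We use downward induction on the generation of~$\omega$, and we treat all~$\cF_N$-measurable functions from~$\Class$ and all levels~$\lambda$ at once.

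Suppose first that~$\vf$ is constant on~$\omega$; this includes all the atoms of~$\cF_N$. Then either~$P_\omega=0$ or~$\lambda\leq m$, so~\eqref{A} is clear and~\eqref{B} follows from~\eqref{Chord}. From now on,~$\vf$ is not constant on~$\omega$, and both estimates are known for the children of~$\omega$.

We begin with~\eqref{A}. This inequality does not change when~$\vf$ and~$\lambda$ are shifted simultaneously, so we may assume that~$m=0$. Then~$\av{\vf_+}{\omega}\leq1$. If~$\lambda\leq1$, then~$\Phi(\lambda)\leq C$. If~$1\leq\lambda\leq h$, then~$P_\omega\leq1/\lambda$ by Chebyshev's inequality, and~$\Phi(\lambda)\leq C\lambda$ by convexity. Finally, let~$\lambda>h$. By Lemma~\ref{Jump}, the averages over the children do not exceed~$a<h$. Averaging~\eqref{B} over the children, we get~$\Phi(\lambda)P_\omega\leq C\av{\vf_+}{\omega}\leq C$. Estimate~\eqref{A} is proved.

We turn to~\eqref{B}. If~$s\leq\lambda\leq h$, it follows from~\eqref{Chord} and Chebyshev's inequality. Let~$\lambda>h$. If~$m\geq s$, then~\eqref{A} and~\eqref{Chord} give
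\begin{equation*}
\Phi(\lambda)P_\omega\leq C\Phi(m)\leq Cm\leq C\av{\vf_+}{\omega}.
\end{equation*}
If the averages over all the children are at most~$h$, we simply average~\eqref{B} over the children.

In the remaining case,~$m<s$ and~$\av{\vf}{\omega'}>h$ for some child~$\omega'$. Write~$\vf=m\oplus\tilde\vf$ and~$\lambda=m\oplus\tilde\lambda$, and put
\begin{equation*}
y=\av{\tilde\vf}{\omega'},\qquad\gamma=\frac{\mu(\omega')}{\mu(\omega)}\geq\alpha.
\end{equation*}
By Lemma~\ref{Jump}, the averages of~$\tilde\vf$ over the children of~$\omega$ do not exceed~$a$. In particular,~$m$ and~$y$ satisfy the assumptions of Lemma~\ref{Overshoot}. We also have~$\tilde\lambda>s$, since~$\lambda>h\geq m\oplus s$. Now we apply the induction hypothesis to~$\tilde\vf$ and~$\tilde\lambda$, using~\eqref{A} on~$\omega'$ and~\eqref{B} on the other children:
\begin{align*}
\Phi(\tilde\lambda)P_\omega&\leq C\Big(\gamma\Phi(y)+\frac1{\mu(\omega)}\int_{\omega\setminus\omega'}\tilde\vf_+\,d\mu\Big)\\
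&\leq C\big(\gamma\Phi(y)+1-\gamma y\big)\leq C\big(1-\alpha y+\alpha\Phi(y)\big).
\end{align*}
The second inequality holds because~$\av{\tilde\vf_+}{\omega}\leq1$ and~$\av{\tilde\vf_+}{\omega'}\geq y$. The third one holds because~$\Phi(y)\leq y$. Multiplying by~$\Phi(m)$ and using~\eqref{OvershootIneq}, we arrive at~$\Phi(\lambda)P_\omega\leq Cm\leq C\av{\vf_+}{\omega}$. This completes the induction step.
\end{proof}

For the converse statement, the filtration must allow the extreme splittings.
\begin{Def}\label{Admissible}
An~$\alpha$-filtration is admissible \textup(for the given~$\kappa$\textup) if every atom~$\omega$ has the following two properties.
\begin{itemize}
\item It has a child~$\omega^*$ with~$\mu(\omega^*)=\alpha\mu(\omega)$.
\item It contains a family~$\cB(\omega)$ of disjoint atoms whose union~$B$ has measure~$\theta\mu(\omega)$\textup, and~$\mu(B\cap\omega')/\mu(\omega')\in[0,\alpha]\cup\{\theta\}$ for every atom~$\omega'\subset\omega$ that does not lie in a member of~$\cB(\omega)$.
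\end{itemize}
\end{Def}
For example, the second property holds if some union of children of~$\omega$ has measure~$\theta\mu(\omega)$.

Put~$t_0=0$ and~$t_{k+1}=h\oplus t_k$. Then~$\Phi(t_k)=h^k$, and~$t_k=kh$ when~$\kappa=0$.

\begin{Th}\label{Th1}
Let~$\cF$ be an admissible~$\alpha$-filtration\textup, and let~$f$ be a non-negative non-decreasing function on~$L$. The following conditions are equivalent.
\begin{enumerate}
\item The function~$f(\vf)$ is summable for every~$\vf\in\Class$ with~$\av{\vf}{X}=0$.
\item The series~$\sum_{k\geq0}h^{-k}f(t_k)$ converges.
\end{enumerate}
\end{Th}
\begin{proof}
The implication~$(2)\implies(1)$ does not use admissibility. Indeed, by Proposition~\ref{Weak},
\begin{equation*}
\av{f(\vf)}{X}\leq f(0)+\sum_{k\geq0}f(t_{k+1})\,\mu\{\vf\geq t_k\}\leq f(0)+\Phi(1)\,h\sum_{k\geq1}h^{-k}f(t_k).
\end{equation*}

To prove~$(1)\implies(2)$, we construct a function whose martingale makes the two jumps~$u$ and~$a$ by turns. Define the families of atoms
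\begin{equation*}
\cA_0=\{X\},\qquad\cA_{k+1}=\{\beta^*\colon\beta\in\cB(\omega),\ \omega\in\cA_k\}.
\end{equation*}
Let~$A_k$ be the union of~$\cA_k$, and let~$B_k$ be the union of all the families~$\cB(\omega)$,~$\omega\in\cA_k$. Then~$A_k\supset B_k\supset A_{k+1}$,~$\mu(A_k)=h^{-k}$, and~$\mu(B_k)=\theta h^{-k}$. Put~$v=\frac1{1-\theta}$ and note that
\begin{equation*}
1-\kappa v=\alpha v>0,\qquad u+v=uv,\qquad a\oplus(-v)=0,\qquad h\oplus(-v)=u.
\end{equation*}
Define
\begin{equation*}
\vf=\begin{cases}
t_k\oplus(-v)&\hbox{on } A_k\setminus B_k,\\
t_k&\hbox{on } B_k\setminus A_{k+1},
\end{cases}\qquad k\geq0.
\end{equation*}
The successive values of~$\vf$ are~$-v<0<u<h<\dots$ In particular,~$\vf\geq0$ on~$B_0$ and~$\vf\geq u$ on~$A_1$. The function~$\vf$ is summable, since~$t_k$ grows linearly for~$\kappa=0$ and like~$(1+\kappa h)^k$ for~$\kappa>0$, whereas~$1+\kappa h<h$.

On each atom from~$\cA_k$, the normalized distribution of~$\vf$ coincides with that of~$t_k\oplus\vf$ on~$X$. Hence the number~$M=\av{\vf}{X}$ satisfies
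\begin{equation*}
M=-(1-\theta)v+\frac{h\oplus M}{h}=\frac{1+\kappa h}{h}\,M,
\end{equation*}
and so~$M=0$. It follows that the average of~$\vf$ equals~$h$ on each member of~$\cA_1$ and equals~$\alpha h=u$ on each member of~$\cB(X)$.

We now verify~\eqref{Condition} for an atom~$\omega$. There is a largest~$k$ such that~$\omega$ lies in a member of~$\cA_k$. The shift by~$t_k$ reduces the matter to the case~$k=0$, in which there are three possibilities.

If~$\omega$ is a proper part of some~$\beta\in\cB(X)$, then it is disjoint from~$\beta^*$, and~$\vf=0$ on~$\omega$.

If~$\omega\in\cB(X)$, then~$\av{\vf}{\omega}=u$ and
\begin{equation*}
\av{(u-\vf)_+}{\omega}=(1-\alpha)u=1+\kappa u.
\end{equation*}

Finally, suppose that~$\omega$ lies in no member of~$\cB(X)$. Let~$t=\mu(B_0\cap\omega)/\mu(\omega)$, so that~$t\in[0,\alpha]\cup\{\theta\}$. The average of~$\vf$ over~$\omega$ is~$m=-v+tuv$, and~$m\leq0$ because~$t\leq\theta$. Therefore,~$\av{(m-\vf)_+}{\omega}=t(1-t)uv$, and
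\begin{equation*}
1+\kappa m-\av{(m-\vf)_+}{\omega}=uv\big(\alpha\theta+\kappa t-t(1-t)\big)=uv\,(t-\alpha)(t-\theta)\geq0.
\end{equation*}

Thus,~$\vf\in\Class$. It remains to observe that
\begin{equation*}
\av{f(\vf)}{X}\geq\sum_{k\geq0}\mu(B_k\setminus A_{k+1})f(t_k)=\theta(1-\alpha)\sum_{k\geq0}h^{-k}f(t_k).\qedhere
\end{equation*}
\end{proof}

The last case of the verification shows the same geometry as in~\cite{SVZ}. The segment of distributions parametrized by~$t$ leaves the class at~$t=\alpha$ and comes back at~$t=\theta$, and the martingale jumps across this gap.

\section{Examples}\label{Examples}
We call a filtration~$N$-homogeneous if every atom has~$N$ children of equal measure. Dyadic cubes form a~$2^n$-homogeneous filtration. To apply Theorem~\ref{Th1}, we need to know when such a filtration is admissible.

\begin{Prop}\label{Homogeneous}
Let~$\alpha=1/N$. Suppose that~$\theta=\frac{k+lt}{k+l}$\textup, where~$k$ and~$l$ are non-negative integers\textup,~$1\leq k+l\leq N$\textup, and~$t\in[0,\alpha]$. Then every~$N$-homogeneous filtration is admissible.
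\end{Prop}
\begin{proof}
The first property in Definition~\ref{Admissible} is obvious. To build~$\cB(\omega)$, we put~$k$ children of~$\omega$ into this family. In each of~$l$ other children, we select disjoint atoms of total relative measure~$t/\alpha$ (this is possible by the base~$N$ expansion of~$t/\alpha$), and we put one child of every selected atom into~$\cB(\omega)$. In each of the remaining~$N-k-l$ children, we repeat the whole procedure.

The union~$B$ has the same density~$\rho$ in all the atoms where the procedure starts, and
\begin{equation*}
\rho=\alpha(k+lt)+\big(1-\alpha(k+l)\big)\rho.
\end{equation*}
Hence~$\rho=\theta$. Any other atom of~$\omega$ that does not lie in a member of~$\cB(\omega)$ lies in a child of the second kind. The density of~$B$ in such an atom is at most~$\alpha$.
\end{proof}

\subsection{$\BMO$ space}
Let~$\|\vf\|_{\BMO(\cF)}$ be the supremum of the mean oscillations of~$\vf$ over the atoms of~$\cF$.

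\begin{Prop}\label{propbmo}
Let~$\cF$ be an~$\alpha$-filtration\textup,~$\alpha\leq\frac12$\textup, and let
\begin{equation*}
c(\alpha)=2\alpha(1-\alpha)\log\frac1{\alpha(1-\alpha)}.
\end{equation*}
If~$\|\vf\|_{\BMO(\cF)}\leq1$\textup, then
\begin{equation*}
\mu\{|\vf-\av{\vf}{X}|\geq\lambda\}\leq2\sqrt2\,e^{-c(\alpha)\lambda},\quad\lambda>0.
\end{equation*}
If every atom has a child of relative measure~$\alpha$\textup, then~$e^{c(\alpha)\vf}$ is not summable for some such~$\vf$.
\end{Prop}
\begin{proof}
Take~$\kappa=0$. Then~$h=\frac1{\alpha(1-\alpha)}\geq4$ and~$\Phi(2\lambda)=e^{c(\alpha)\lambda}$. Moreover,~$\Phi(1)=h^{1/h}\leq\sqrt2$. The functions~$\pm2(\vf-\av{\vf}{X})$ belong to~$\Class$, so the inequality follows from Proposition~\ref{Weak}.

Under the additional assumption the filtration is admissible: for~$\cB(\omega)$ we may take all the children of~$\omega$ except~$\omega^*$. For~$f=\Phi$, every term of the series in Theorem~\ref{Th1} equals one. Hence there is~$\psi\in\Class$ such that~$\Phi(\psi)$ is not summable, and we put~$\vf=\psi/2$.
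\end{proof}

\paragraph{\bf Proof of Corollary~\ref{corBMO}.}
Apply Proposition~\ref{propbmo} to the filtration of dyadic cubes, for which~$\alpha=2^{-n}$ and~$c(\alpha)=c_n$. If~\eqref{JNineq} held with some~$c>c_n$, then~$e^{c_n\vf}$ would be summable for all~$\vf$ in the unit ball, which is not the case.\qed

\medskip
For~$n=1$ the extremal function is the staircase. For larger~$n$ it is built by alternating two steps: pass to all the children but one, then pass to a single child. The bound given by the staircase is~$2\frac{\log a}{a}$. It exceeds~$c_n=2\frac{\log h}{h}$ for~$n\geq2$, because then~$h>a>e$.

Proposition~\ref{propbmo} also gives the exact constant in two other situations. For the ring of integers of a local field whose residue field has~$q$ elements, the balls form a~$q$-homogeneous filtration. So the constant of the usual~$\BMO$ space there is~$c(1/q)$. For a measure with dyadic doubling constant~$D$, the constant of the dyadic space is at least~$c(1/D)$, with equality for the Bernoulli measure on~$[0,1]$ with parameter~$1/D$.

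We also obtain rather tight bounds for two non-dyadic spaces. Recall that a false cube (see~\cite{Wik}) is a box each of whose sides has length~$\ell$ or~$2\ell$ for some~$\ell>0$.
\begin{Cor}\label{corNondyadic}
The John--Nirenberg constant of the usual~$\BMO$ space on a square lies between~$\frac38\log\frac{16}3=0.627\ldots$ and~$\frac2e=0.735\ldots$ In any dimension\textup, the constant of the~$\BMO$ space defined by false cubes lies between~$\log2=0.693\ldots$ and~$\frac2e$.
\end{Cor}
\begin{proof}
The first lower bound follows from Corollary~\ref{corBMO}, since the dyadic seminorm does not exceed the usual one. Halving a longest side splits a false cube into two false cubes. Iterating this, we get a~$\frac12$-filtration, and Proposition~\ref{propbmo} gives the second lower bound. The upper bounds are provided by the function~$\log(1/x_1)$, whose seminorm on an interval~$(0,1)$ is~$2/e$ (see~\cite{Korenovskii}).
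\end{proof}
For comparison, the rearrangement estimates of~\cite{BDG} lead to the lower bounds~$\frac1{2e}$ and~$\frac1e$, respectively. The exact constants of these two spaces are not determined here.

\subsection{Gurov--Reshetnyak classes}
Let~$w$ be a non-negative function with~$\av{w}{X}>0$, and let~$\kappa=\eps/2$. Define~$\vf$ by the formula
\begin{equation*}
\frac{w}{\av{w}{X}}=1+\kappa\vf.
\end{equation*}
Then~$\av{\vf}{X}=0$, and~\eqref{Condition} turns into the inequality~$\av{|w-\av{w}{\omega}|}{\omega}\leq\eps\av{w}{\omega}$. Moreover,~$\Phi(\vf)=(w/\av{w}{X})^p$.

\medskip
\paragraph{\bf Proof of Corollary~\ref{corGR}.}
Put~$N=2^n$ and~$\alpha=1/N$. The assumption on~$\eps$ means that~$\kappa\leq1-2\alpha$, and the numbers~$h$ and~$p$ in the statement are those of Section~\ref{Main}. So the weak type inequality is Proposition~\ref{Weak}.

For sharpness, we use Theorem~\ref{Th1} with~$f=\Phi$. It remains to check the assumption of Proposition~\ref{Homogeneous}. If~$j=2^{n-1}\eps$ is an integer, take
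\begin{equation*}
k=N-1-j,\qquad l=j+1,\qquad t=0.
\end{equation*}
If~$\eps\leq\frac{2^{1-n}}{2^n-1}$, that is,~$(N-1)\kappa\leq\alpha$, take
\begin{equation*}
k=N-2,\qquad l=1,\qquad t=\alpha-(N-1)\kappa.
\end{equation*}
In both cases~$\frac{k+lt}{k+l}=1-\alpha-\kappa=\theta$.\qed

\medskip
Proposition~\ref{Homogeneous} gives sharpness for further ranges of~$\eps$, but not for all of them. This restriction disappears if the filtration is not prescribed. Indeed, the construction in Theorem~\ref{Th1} uses the two properties of Definition~\ref{Admissible} alternately. So it works for the binary~$\alpha$-filtration that splits its atoms in the proportions~$\theta:(1-\theta)$ and~$\alpha:(1-\alpha)$ by turns. Thus, for every~$\eps\in(0,2-4\alpha]$, the power~$p$ is the best one that is valid for all~$\alpha$-filtrations.

\end{document}
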